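\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{\textsc{Lorentzian manifolds with highest first Betti number
via the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $V$ be a parallel light-like vector field on a Lorentzian manifold,
and suppose that the leaves of $V^\bot$ are compact and that the Ricci curvature is
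non-negative along them. L\"arz bounded the first Betti number of such a manifold,
and Schliebner described the case of equality. We give a short proof of both
results. It uses one scalar elliptic operator on the leaves and the maximum
principle, in place of the cohomology theory of Riemannian foliations and the
topological rigidity of tori. It also gives a sharper conclusion: a compact manifold
attaining the bound is itself diffeomorphic to the standard torus, in every dimension.
\end{abstract}

\section{Introduction}

Throughout, $(\M,g)$ is a Lorentzian manifold\footnote{Manifolds are smooth and
connected and have no boundary. We write $H^1$ for the first de Rham cohomology and
$b_1$ for its dimension.} of dimension $n+2$ with Levi-Civita connection $\nabla$,
and $V$ is a nowhere vanishing vector field with $g(V,V)=0$ and $\nabla V=0$. Put
$\V:=\R V$. The one-form $\sigma:=g(V,\cdot)$ is parallel, so its kernel $\V^\bot$
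is tangent to a foliation by light-like hypersurfaces. These are called the
\emph{leaves}.

By Bochner's theorem \cite{Bo}, the first Betti number of a compact Riemannian
manifold with $\Ric\ge0$ is at most its dimension, with equality only for flat tori.
L\"arz \cite{La} found a Lorentzian counterpart of the inequality: if the leaves are
compact and $\Ric\geq0$ on $\V^\bot$, then $b_1(\M)\le n+2$, and $b_1(\M)\le n+1$
when $\M$ is non-compact. Schliebner \cite{Sch} settled the case of equality.

Both authors regard the flow of $V$ on a leaf as a Riemannian flow and work with its
basic cohomology. The proof in \cite{Sch} uses the existence of a bundle-like metric
with basic-harmonic mean curvature \cite{Do,Ma}, basic Hodge theory and twisted
duality, a transversal Weitzenb\"ock formula \cite{HR}, a Gysin sequence \cite{RP},
and the Molino--Sergiescu criterion for isometric flows \cite{MS}. A compact $\M$ is
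then identified through its homotopy type, by theorems of Waldhausen, Freedman--Quinn
and Wall. This last step requires a finite cover in high dimensions and gives only a
homeomorphism in dimension four. The more recent Bochner technique for foliations in
\cite{Ro} also rests on basic Hodge theory.

The purpose of this paper is to give a proof that needs none of these results. On a
leaf we take the trace $D\alpha$ of $\nabla\alpha$ with respect to an auxiliary
Riemannian metric, keeping the \emph{Lorentzian} connection, and we represent each
cohomology class by the closed one-form $\alpha$ for which $D\alpha$ is constant.
The main observation is that $\alpha(V)$ then solves an elliptic equation without
zeroth order term, and so is constant. If this constant is zero, Bochner's
computation shows that $\alpha$ is parallel (Lemma~\ref{LemMax}). Hence a non-zero
$\alpha$ has no zeros. This bounds $b_1$, and in the case of equality it produces a
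coframe of closed forms, which exhibits the torus directly.

Several ingredients are borrowed. Operators that combine a connection with a metric
it does not preserve occur in the Hermitian harmonic maps of Jost and Yau \cite{JY}
and the affine harmonic maps of Jost and \c{S}im\c{s}ir \cite{JS}. Solving such a
scalar equation up to a constant is familiar from Gauduchon's work \cite{Ga}. An
elliptic operator preserving the basic functions of a Riemannian foliation is used
by Mason \cite{Ma}. Our last step is a leafwise form of the classical Albanese map
argument. The curvature condition that appears in the case of equality was studied
by Leistner \cite{Le}.

\begin{definition*}
The metric $g$ has \emph{light-like hypersurface curvature} if $R(X,Y)W\in\V$
whenever $X,Y,W\in\V^\bot$.
\end{definition*}

\begin{maintheorem}
Let $(\M^{n+2},g)$ be a Lorentzian manifold with a parallel light-like vector field
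$V$. Suppose that all leaves of $\V^\bot$ are compact and that $\Ric(X,X)\ge0$ for
all $X\in\V^\bot$.
\begin{itemize}
\item[(i)] If $\M$ is compact, then $b_1(\M)\le n+2$, with equality if and only if
$\M$ is diffeomorphic to $\T^{n+2}$.
\item[(ii)] If $\M$ is non-compact, then $b_1(\M)\le n+1$, with equality if and only
if $\M$ is diffeomorphic to $\R\times\T^{n+1}$.
\end{itemize}
If equality holds in (i) or (ii), then $g$ has light-like hypersurface curvature and
every leaf is diffeomorphic to $\T^{n+1}$.
\end{maintheorem}

This contains the Main Theorem of \cite{Sch}, and it needs no orientability, no
finite cover and no exception in dimension four. Two phrases in the arXiv version of
that statement call for a comment.

\begin{remark*}
(a) Part (i) is stated there ``up to finite cover''. If a cover is allowed on both
sides of the equivalence, that statement follows by applying ours to the cover. One
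cannot allow it on the side of the torus alone. Indeed, let $N$ be the flat quotient
of $\R^3/\Z^3$ by $(x,y,z)\mapsto(x+\frac12,-y,-z)$. Then
$(\T^2\times N,\,2\,dt\,dv+g_N)$ with $V=\partial_v$ is flat and orientable, has
compact leaves and is covered by $\T^5$, but $b_1=3$.

(b) In part (ii), ``isometric to $\R\times\T^{n+1}$'' refers to some metric on this
manifold, in agreement with the abstract and the proof in \cite{Sch}. The metric need
not be a product. For example, $2\,dt\,dv+\cos x\,dt^2+dx^2$ with $t\in\R$ and
$v,x\in\R/2\pi\Z$ satisfies the hypotheses. Where $\cos x\ne0$, the kernel of
$R(\partial_t,\partial_x)$ is $\R\partial_v$, so every parallel vector field is null.
\end{remark*}

\section{Preliminaries}

From now on all leaves are assumed compact. We use the convention
$R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$, so that the Ricci identity for a one-form
reads
\begin{equation}\label{E-ricci-id}
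(\nabla^2_{X,Y}\alpha)(W)-(\nabla^2_{Y,X}\alpha)(W)=-\alpha(R(X,Y)W).
\end{equation}
Since $\V^\bot$ is parallel, $\nabla$ restricts to a torsion-free connection on each
leaf $L$, whose curvature is the restriction of $R$. It is also denoted by $\nabla$.

\subsection{Screen distributions}

Choose a vector field $Z_0$ on $\M$ with $\sigma(Z_0)=1$ and put
$Z:=Z_0-\frac12g(Z_0,Z_0)V$. Then $g(V,Z)=1$ and $g(Z,Z)=0$. The metric $g$ is
positive definite on the \emph{screen distribution} $\IS:=\{V,Z\}^\bot$, and
$\V^\bot=\V\oplus\IS$. In particular $g(X,X)\geq0$ for $X\in\V^\bot$, with equality
only if $X\in\V$.

We write $e_1,\dots,e_n$ for a local orthonormal frame of $\IS$, and $e_0:=V$. The
indices $i,j$ run from $1$ to $n$, and $a$ runs from $0$ to $n$. Declaring the $e_a$
orthonormal defines a metric $h$ on the bundle $\V^\bot$, and thus a Riemannian
metric on every leaf.

Differentiating the inner products of $V$, $Z$ and the $e_i$ shows that
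$\nabla_XZ\in\IS$ and
\begin{equation}\label{E-frame}
\nabla_Xe_i=\sum_j\omega_{ij}(X)\,e_j-g(e_i,\nabla_XZ)\,V,
\qquad\omega_{ij}=-\omega_{ji}.
\end{equation}
As $V$ is parallel, $R(\cdot,\cdot)V=0$, and the pair symmetry of $R$ gives
$R(V,\cdot)=0$. The terms containing $V$ therefore drop out when the Ricci tensor is
computed in the frame $Z,e_0,\dots,e_n$, and
\begin{equation}\label{E-Ric}
\Ric(X,X)=\sum_a g(R(X,e_a)e_a,X).
\end{equation}

\subsection{Closed one-forms, fibrations and tori}

The next two lemmas are classical, see \cite[Section~1]{La} and \cite[\S49]{Ar}. We
include their short proofs.

\begin{lemma}\label{LemFib}
The leaves are the fibres of a smooth fibre bundle over $\R$ or $S^1$. Let $L$ be any
leaf. If $\M$ is non-compact, it is diffeomorphic to $\R\times L$. If $\M$ is compact,
the kernel of the restriction $H^1(\M)\to H^1(L)$ is one-dimensional and spanned by
$[\sigma]$.
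\end{lemma}

\begin{proof}
The flow of $Z$ preserves $\sigma$, since $d\sigma=0$ and $\sigma(Z)=1$. As $L$ is
compact, this flow identifies a neighbourhood of $L$ with $(-\delta,\delta)\times L$
in such a way that $\sigma=dt$. Each slice $\{t\}\times L$ is open and closed in a
leaf, so it is a whole leaf. For small $\delta$, the neighbourhoods of two given
distinct leaves are disjoint. Thus the leaf space is a connected Hausdorff
one-manifold, over which $\M$ is locally trivial. It is $S^1$ if $\M$ is compact and
$\R$ otherwise, and bundles over $\R$ are trivial.

In the compact case, apply $\operatorname{Hom}(\cdot,\R)$ to the exact sequence
$\pi_1(L)\to\pi_1(\M)\to\Z\to0$. This shows that the kernel is one-dimensional. It
contains $[\sigma]$, and $[\sigma]\neq0$ because an exact one-form on a compact
manifold has a zero.
\end{proof}

\begin{lemma}\label{LemTorus}
A compact $m$-manifold $N$ with a global coframe of closed one-forms is diffeomorphic
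to $\T^m$.
\end{lemma}

\begin{proof}
The vector fields of the dual frame commute, so their flows define an action of
$\R^m$. Its orbits are open, so it is transitive. Hence $N\cong\R^m/\Gamma$ for a
discrete subgroup $\Gamma$, which is a lattice because $N$ is compact.
\end{proof}

\subsection{An elliptic operator on the leaves}

We need two textbook facts. Let $Q=\Delta+Y$, where
$\Delta=\operatorname{div}\operatorname{grad}$ is the Laplacian of a compact connected
Riemannian manifold and $Y$ is a smooth vector field.
\begin{itemize}
\item[(E1)] If $f$ is smooth and $Qf\ge0$, then $f$ is constant. This is Hopf's
maximum principle \cite[Theorem~3.5]{GT}. Replacing $f$ by $-f$ if necessary, we see
that $f$ is also constant whenever $Qf$ is constant.
\item[(E2)] For each integer $k\ge0$, the map $Q\colon W^{k+2,2}\to W^{k,2}$ of
Sobolev spaces is Fredholm of index zero, being a compact perturbation of the
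isomorphism $\Delta-1$. If $Qf$ is smooth, so is $f$. See \cite[Chapter~5]{Ta}.
\end{itemize}
For a one-form $\alpha$ and a function $f$ on a leaf $L$, define
\[
D\alpha:=\sum_a(\nabla_{e_a}\alpha)(e_a),\qquad Pf:=D(df).
\]
These are traces with respect to $h$, so they do not depend on the frame. The
difference between $\nabla$ and the Levi-Civita connection of $h$ is a tensor. Hence
$P$ is the Laplacian of $h$ plus a vector field, and (E1) and (E2) apply to it.

\begin{definition*}
A one-form $\alpha$ on $L$ is \emph{quasi-harmonic} if $d\alpha=0$ and $D\alpha$ is
constant. The vector space of these forms is denoted by $\cH(L)$.
\end{definition*}

\begin{lemma}\label{LemRep}
\begin{itemize}
\item[(i)] For each leaf $L$, the natural map $\cH(L)\to H^1(L)$ is an isomorphism.
\item[(ii)] Every class in $H^1(\M)$ contains a smooth closed form whose restriction
to each leaf is quasi-harmonic.
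\end{itemize}
\end{lemma}

\begin{proof}
(i) If $df\in\cH(L)$, then $Pf$ is constant, so $df=0$ by (E1). This is injectivity.
For surjectivity consider
\[
T\colon W^{k+2,2}(L)\to W^{k,2}(L),\qquad Tf:=Pf+\int_Lf\,d\mu_h,
\]
where $\mu_h$ is the Riemannian measure. It differs from $P$ by an operator of rank
one, so it has index zero. If $Tf=0$, then $Pf$ is constant, so $f$ is smooth and
constant, and then $Tf=0$ forces $f=0$. Thus $T$ is invertible. For a closed form
$\beta$ on $L$, the function $f:=-T^{-1}D\beta$ is smooth and
$D(\beta+df)=-\int_Lf\,d\mu_h$ is constant.

(ii) Given a closed form $\beta$ on $\M$, define $f\colon\M\to\R$ by the same formula
on each leaf. We only have to check that $f$ is smooth, for then $\beta+df$ is as
required. In a local trivialization $(-\delta,\delta)\times L$ from
Lemma~\ref{LemFib}, we have $f(t,\cdot)=-T_t^{-1}b_t$, where the function $b_t$, the
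measure and the coefficients of $P_t$ are smooth in $(t,x)$. So $t\mapsto T_t$ is a
smooth family of invertible bounded operators. Inversion of operators is smooth, and
hence $t\mapsto f(t,\cdot)$ is a smooth curve in $W^{k+2,2}(L)$ for every $k$. By the
Sobolev embedding theorem, $f$ is smooth.
\end{proof}

\section{Main Results}

Fix a leaf $L$. All tensors in this section live on $L$, and we write
$\Box\alpha:=\sum_a\nabla^2_{e_a,e_a}\alpha$. Since $h$ need not be parallel, the usual
Weitzenb\"ock formula acquires an error term. The point of the next lemma is that
this term involves only the function $\alpha(V)$.

\begin{lemma}\label{LemWeitz}
Let $\alpha\in\cH(L)$ and $u:=\alpha(V)$. Then for all $X\in TL$,
\begin{equation}\label{E-Weitz}
(\Box\alpha)(X)=2\,du(\nabla_XZ)+\sum_a\alpha(R(X,e_a)e_a).
\end{equation}
\end{lemma}

\begin{proof}
The tensor $B(X,Y):=(\nabla_X\alpha)(Y)$ is symmetric because $\alpha$ is closed, and
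$B(\cdot,V)=du$ because $V$ is parallel. Differentiate the constant
$D\alpha=\sum_aB(e_a,e_a)$ and insert \eqref{E-frame} and $\nabla e_0=0$. The terms
with $\omega_{ij}$ cancel by skew-symmetry, which leaves
\begin{align*}
0&=\sum_a(\nabla_XB)(e_a,e_a)-2\sum_ig(e_i,\nabla_XZ)\,B(V,e_i)\\
 &=\sum_a(\nabla_XB)(e_a,e_a)-2\,du(\nabla_XZ).
\end{align*}
On the other hand, the symmetry of $B$ and \eqref{E-ricci-id} give
\[
(\Box\alpha)(X)=\sum_a(\nabla_{e_a}B)(X,e_a)
=\sum_a(\nabla_XB)(e_a,e_a)+\sum_a\alpha(R(X,e_a)e_a).
\]
The two identities together prove \eqref{E-Weitz}.
\end{proof}

We now evaluate \eqref{E-Weitz} twice, first on $V$ and then on the vector field dual
to $\alpha$.

\begin{lemma}\label{LemMax}
Let $\alpha\in\cH(L)$.
\begin{itemize}
\item[(i)] The function $u=\alpha(V)$ is constant.
\item[(ii)] If $u=0$ and $\Ric|_{TL\times TL}\ge0$, then $\nabla\alpha=0$.
\end{itemize}
\end{lemma}

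\begin{proof}
(i) Take $X=V$ in \eqref{E-Weitz}. We have $(\Box\alpha)(V)=Pu$ since $V$ is parallel,
and $R(V,\cdot)=0$. Hence
\[
Pu-2\,du(\nabla_VZ)=0.
\]
The field $\nabla_VZ\in\Gamma(\IS)$ is tangent to $L$, so $u$ is constant by (E1).

(ii) Let $A:=\sum_i\alpha(e_i)e_i$. Since $u=0$, we have $\alpha=g(A,\cdot)$ on $TL$.
As $g$ is parallel, $\nabla_X\alpha=g(\nabla_XA,\cdot)$ on $TL$, and likewise for
second derivatives. Put $\phi:=\frac12g(A,A)$. By \eqref{E-Weitz} with $X=A$ and by
\eqref{E-Ric},
\begin{align*}
P\phi&=\sum_ag(\nabla_{e_a}A,\nabla_{e_a}A)+(\Box\alpha)(A)\\
&=\sum_ag(\nabla_{e_a}A,\nabla_{e_a}A)+\Ric(A,A).
\end{align*}
Every term in the last line is non-negative, because $A$ and $\nabla_{e_a}A$ are
tangent to $L$. By (E1), $\phi$ is constant, so every term vanishes. Thus
$\nabla_{e_a}A\in\V$ for all $a$, which means that $\nabla\alpha=0$.
\end{proof}

\begin{proposition}\label{PropMain}
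Suppose that $\Ric|_{TL\times TL}\ge0$. Then $b_1(L)\le n+1$. If equality holds, then
every basis of $\cH(L)$ is a coframe, $L$ is diffeomorphic to $\T^{n+1}$, and
$R(X,Y)W\in\V$ for all $X,Y,W\in TL$.
\end{proposition}

\begin{proof}
Suppose that $\alpha\in\cH(L)$ vanishes at a point $x$. By Lemma~\ref{LemMax},
$\alpha(V)$ vanishes identically and $\alpha$ is parallel, so $\alpha=0$. Hence the
evaluation map $\cH(L)\to T_x^*L$ is injective for every $x$, and
Lemma~\ref{LemRep}(i) gives $b_1(L)\le n+1$.

If equality holds, all evaluation maps are isomorphisms. A basis of $\cH(L)$ is then a
coframe of closed forms, so $L\cong\T^{n+1}$ by Lemma~\ref{LemTorus}. Moreover, each
$\xi\in T_x^*L$ with $\xi(V)=0$ is the value of some $\alpha\in\cH(L)$, and this
$\alpha$ is parallel by Lemma~\ref{LemMax}. By \eqref{E-ricci-id}, every such $\xi$
annihilates $R(X,Y)W$ for $X,Y,W\in T_xL$. Therefore $R(X,Y)W\in\V$.
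\end{proof}

\section{Proof of the Main Theorem}

The ``if'' statements are clear, since $b_1(\T^{n+2})=n+2$ and
$b_1(\R\times\T^{n+1})=n+1$.

(i) Let $\M$ be compact. For every leaf $L$, Lemma~\ref{LemFib} and
Proposition~\ref{PropMain} give
\[
b_1(\M)\le b_1(L)+1\le n+2.
\]
Suppose that $b_1(\M)=n+2$. Then $b_1(L)=n+1$ for every leaf. By
Proposition~\ref{PropMain}, all leaves are tori and $g$ has light-like hypersurface
curvature.

Extend $[\sigma]$ to a basis $[\sigma],[\alpha_0],\dots,[\alpha_n]$ of $H^1(\M)$. By
Lemma~\ref{LemRep}(ii) we may choose the $\alpha_a$ to be quasi-harmonic on every
leaf. The kernel of $H^1(\M)\to H^1(L)$ is $\R[\sigma]$, so the $n+1$ forms
$\alpha_a|_L$ are linearly independent in $\cH(L)$. They are thus a basis of $\cH(L)$,
and hence a coframe of $L$ by Proposition~\ref{PropMain}. Since $\ker\sigma=TL$, the
closed forms $\sigma,\alpha_0,\dots,\alpha_n$ are a coframe of $\M$. By
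Lemma~\ref{LemTorus}, $\M$ is diffeomorphic to $\T^{n+2}$.

(ii) Let $\M$ be non-compact. For every leaf $L$ we have $\M\cong\R\times L$ by
Lemma~\ref{LemFib}, so $b_1(\M)=b_1(L)\le n+1$. If equality holds,
Proposition~\ref{PropMain} shows that every leaf is diffeomorphic to $\T^{n+1}$ and
that $g$ has light-like hypersurface curvature. In particular
$\M\cong\R\times\T^{n+1}$. \hfill$\square$

\end{document}
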